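# A Takens theorem for stochastic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the law of one generic scalar signal determines a stochastic differential equation up to a change of variables, and hence all of its Ruelle–Pollicott resonances. The noise is unobserved and may be degenerate, and no time-scale separation is assumed. For additive noise and polynomial drift, a single linear coordinate suffices under an explicit rank condition. This condition is generic in every degree at least two, whereas the conclusion is false in degree one. For compact elliptic systems, one noisy time series sampled at arbitrarily low frequency, with two incommensurable gaps, suffices. Finally, we estimate the true resonances from samples at one fixed lag, up to aliasing and with explicit rates.

## 1. The problem and previous results

A *system* $S=(M,L,\mu,h)$ consists of:

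- a connected $d$-dimensional manifold $M$ without boundary;
- the generator $L=V_0+\frac12\sum_{j=1}^qV_j^2$ of a non-explosive diffusion, with smooth vector fields $V_j$;
- an invariant probability measure $\mu$;
- a smooth observable $h:M\to\mathbb R^k$.

Let $(X_t)_{t\in\mathbb R}$ be the stationary diffusion, $P_t$ its semigroup on $L^2(\mu)$, and $Y_t=h(X_t)$ the *output*. The Ruelle–Pollicott (RP) resonances are the isolated eigenvalues of the generator.

Primes refer to a second system. A diffeomorphism $\pi:M'\to M$ is a *conjugacy* if $h'=h\circ\pi$ and $L'(f\circ\pi)=(Lf)\circ\pi$ for all smooth $f$.

Chekroun, Tantet, Dijkstra and Neelin [1] ask what $Y$ reveals about the resonances of $X$. They define *reduced* resonances by averaging out the hidden variables. These approximate the true ones under strong time-scale separation [2], and [1] leaves the general relationship open. Behind their question is a more basic one: **does the law of $Y$ determine the equation?**

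For linear equations it does not, as is classical in stochastic realization theory [9]. On $\mathbb R^2$, take drift $(-x_1,-2x_2)$, observable $h=x_1+x_2$, and diffusion matrix
$$a_\beta=\begin{pmatrix}1-2\beta&3\beta\\3\beta&1-4\beta\end{pmatrix},\qquad |\beta|\text{ small}.\tag{1}$$
For every $\beta$, the output is centred Gaussian with covariance $\frac12e^{-|t|}+\frac14e^{-2|t|}$. A conjugacy preserves $h$ and $Lh$, so it must be the identity. Thus no two of these systems are conjugate.

The closest positive results we know are the following.

- **Deterministic systems.** Takens' theorem [3,4] reconstructs the system from $2d+1$ delays of a generic observable. A version for invariant measures is in [5].
- **Stochastic embeddings.** In Stark, Broomhead, Davies and Huke [6], the reconstruction depends on the noise realization. Garcia et al. [7] state that distinct initial states of one hypoelliptic diffusion give distinct laws of delay vectors, and they estimate coefficients in delay space. Separating states does not imply uniqueness of the hidden equation: example (1) has the first property and lacks the second. Ohkubo [8] gives a heuristic treatment.
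- **Identifiability.** Browning et al. [10] treat classes of partially observed linear and near-linear equations. The nonparametric low-frequency results [11,12] observe the full state.
- **Scenery reconstruction.** Gross [13] recovers indicator observables for a known process on a flat torus. He asks about other functions and about compact Riemannian manifolds (Questions 16 and 20).

To our knowledge, no general uniqueness theorem was known for partially observed nonlinear diffusions. Theorems 1–3 give such theorems, and Theorems 4 and 6 treat sampled data.

## 2. Results

### A generic observable

Put $\Gamma(f,g)=L(fg)-fLg-gLf=\sum_{j\ge1}V_jf\,V_jg$. For scalar $h$, define
$$h_0=h,\qquad h_{j+1}=\Gamma(h,h_j),\qquad \Phi_h=(h_0,\dots,h_{2d}),\qquad \Omega_h=\{h_1>0\}.$$
Call $h$ **faithful** if $\mu(\Omega_h)=1$ and $\Phi_h$ is injective on $\Omega_h$.

Call $S$ **regular** if $M$ is compact, $\mu$ has full support, and the parabolic Hörmander condition holds. Compact elliptic systems are regular.

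**Theorem 1.** *Assume $\mu\{V_1=\dots=V_q=0\}=0$.*

*(a) Faithful observables form a dense $G_\delta$ in the Fréchet space $C^\infty(M)$. If $M$ is embedded in $\mathbb R^D$ and $h\in C^\infty(M)$ is arbitrary, then $h+p$ is faithful for Lebesgue-almost every polynomial $p$ of degree at most $4d+1$.*

*Now let $h$ be faithful, and let $S'$ be any system, of any dimension, whose output has the law of $Y$.*

*(b) For every $\delta>0$, the state $X_t$ is almost surely a measurable function of $(Y_s)_{t-\delta\le s\le t}$.*

*(c) There is a Borel map $\pi:M'\to M$, with $h'=h\circ\pi$ almost everywhere, such that $\pi(X')$ has the finite-dimensional distributions of $X$. If $h'$ is also faithful, then $f\mapsto f\circ\pi$ is a unitary equivalence between $P_t$ and $P_t'$. In that case the RP resonances agree, with multiplicities and Jordan structure.*

*(d) If $h'$ is faithful and both systems are regular, then they are conjugate.*

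Some condition on $h'$ is necessary in (d), since one can always append independent hidden variables. By (b) and its proof, $\Phi_h(X_t)$ is an exactly Markovian reduced state computable from the signal. Its reduced Markov operators, in the sense of [1], are unitarily equivalent to $P_t$ at every lag.

The assumption on the noise follows from the parabolic Hörmander condition. Indeed, $\mu$ then has a density. At a Lebesgue density point of the common zero set, $V_1,\dots,V_q$ would vanish to infinite order, and so would all the required brackets.

### A fixed coordinate and a generic drift

In applications the noise is often additive and one observes a coordinate. Then $h_1$ is constant and Theorem 1 gives nothing when $d\ge2$. The next two theorems use a different mechanism.

Fix $m\ge2$. A *polynomial system of degree at most $m$* has $M=\mathbb R^d$, affine $h=(h^1,\dots,h^k)$, and
$$L=\tfrac12\nabla\cdot a\nabla+b\cdot\nabla .$$
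Here $a\ge0$ is constant and $b$ is polynomial of degree at most $m$. We require that $\mu$ have all moments and that no nonzero polynomial vanish $\mu$-almost everywhere. The latter holds whenever $\mu$ has a density. Let $B$ be the homogeneous part of $b$ of degree $m$.

Assign weights to formal iterated commutators of $L,h^1,\dots,h^k$ by
$$\operatorname{wt}h^i=1,\qquad \operatorname{wt}L=2m,\qquad \operatorname{wt}[A,C]=\operatorname{wt}A+\operatorname{wt}C-m-1.$$
Functions act by multiplication. We show in §4 that every commutator of weight one is an affine function. Our rank condition is:

> **(K)** The linear parts of the commutators of weight one span $(\mathbb R^d)^*$.

**Theorem 2.** *(a) Let $S,S'$ be polynomial systems of degree at most $m$ whose outputs have the same law, and let $S$ satisfy (K). Then $d'\ge d$. If $d'=d$, in particular if $S'$ also satisfies (K), the systems are conjugate by an affine map.*

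*(b) Fix $d\ge2$, a matrix $a\ge0$, and a scalar affine $h$ with $a\nabla h\ne0$. Then (K) holds for all $b$ outside a proper algebraic subset. For $a=I$, the same is true within the class of gradient drifts, and within the energy-conserving class $x\cdot B(x)=0$.*

Thus nonlinearity generically removes the ambiguity in (1). The hidden diffusion matrix need not be known, and it may have rank one.

In §4 we verify (K) for the stochastic Lorenz system observed through $x+y$. We also verify it for the slow–fast model of [1] observed through its slow variables, at every value of the time-scale parameter.

On the torus $\mathbb T^d=(\mathbb R/\mathbb Z)^d$, $d\ge2$, we can treat general smooth drifts. Write $x=(\theta,z)$ with $z\in\mathbb T^{d-1}$. Call a drift $b$ *faithful* if
$$c(z)=\int_0^1b_1(\theta,z)\,d\theta$$
is a faithful observable for Brownian motion on $\mathbb T^{d-1}$.

**Theorem 3.** *Faithful drifts form a dense $G_\delta$ in $C^\infty(\mathbb T^d,\mathbb R^d)$. Consider two equations $dX=b(X)dt+dW$ with faithful drifts, on $\mathbb T^d$ and $\mathbb T^{d'}$. If their stationary first coordinates have the same law, then $d=d'$ and the drifts differ by an isometry preserving $\theta$.*

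### Sampled data

The *correlations* of $Y$ are the numbers $\mathbb E[Y^{i_0}_{t_0}\cdots Y^{i_n}_{t_n}]$ with $n\ge0$ and $t_0<\dots<t_n$.

**Theorem 4.** *The processes $Y$ and $Y'$ have the same law in each of the following cases.*

*(a) Both systems are compact and elliptic, and their correlations agree whenever all gaps $t_j-t_{j-1}$ lie in*
$$\Sigma=\{i\tau_1+j\tau_2:\ i,j\in\mathbb Z_{\ge0},\ i+j\ge1\}.$$
*Here $\tau_1,\tau_2>0$ are arbitrary, with irrational ratio.*

*(b) Both systems are reversible, and $(Y_{n\tau})_n$ and $(Y'_{n\tau})_n$ have the same law for one $\tau>0$.*

One lag cannot suffice in (a). On $\mathbb R/\mathbb Z$, the processes $W_t$ and $W_t+t/\tau$ have the same samples at lag $\tau$, but different resonances.

**Corollary 5.**

*(i) Sample a compact elliptic system at recorded times whose gaps are i.i.d. uniform on $\{\tau_1,\tau_2\}$, with $\tau_1/\tau_2$ irrational. Add i.i.d. centred integrable errors of unknown law. Take the gaps, the errors and $X$ to be independent. If $h$ is faithful, then almost every resulting time series determines the system up to conjugacy, among compact elliptic systems with faithful observables.*

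*(ii) Let $dX=-\nabla U(X)dt+dW$ on $\mathbb R^d$, where $U$ is a generic polynomial of even degree at least four with positive definite leading form. For any $\tau>0$, the law of $(X^1_{n\tau})_n$ determines $U$ up to a constant and an isometry preserving $x_1$. This holds among all polynomials on $\mathbb R^d$ of that degree with positive definite leading form.*

*(iii) Let $X$ be Brownian motion on a closed connected Riemannian manifold, $h$ faithful, and $h'$ any smooth function on it. If $(h(X_{n\tau}))_n$ and $(h'(X_{n\tau}))_n$ have the same law, then $h'=h\circ\pi$ for an isometry $\pi$.*

Part (iii) answers Gross's questions in the setting of generic smooth sceneries.

### Estimating the resonances

Fix any $\tau>0$. Assume that $P=P_\tau$ is compact on $L^2(\mu)$ and that $P^nf\to\int f\,d\mu$ for all $f\in L^2(\mu)$. The nonzero eigenvalues of $P$ are the numbers $\zeta=e^{\tau\lambda}$ with $\lambda$ a resonance. Let $\Pi_\zeta$ be the spectral projections. Assume that $h\in L^4(\mu)$ is scalar and that
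$$\int h\,\Pi_\zeta h\,d\mu\ne0\quad\text{for every nonzero eigenvalue }\zeta.\tag{2}$$

Each quadratic form in (2) is nonzero, because its sum over a real orthonormal basis is $\operatorname{rank}\Pi_\zeta$. So (2) holds on a dense $G_\delta$ in $L^4(\mu)$, and in $C^\infty(M)$ if $M$ is compact.

We observe $\tilde Y_j=Y_{j\tau}+\xi_j$ for $1\le j\le N$. The errors $\xi_j$ are i.i.d., centred, square-integrable and independent of $X$. Choose a cutoff $\Lambda>0$ such that no resonance has real part $-\Lambda$, and proceed as follows.

1. Put $n=\lceil\log N/(2\tau\Lambda)\rceil$ and $\hat c(l)=(N-l)^{-1}\sum_{j=1}^{N-l}\tilde Y_j\tilde Y_{j+l}$.
2. Let $\hat K$ be the number of singular values of $(\hat c(n+i+j))_{0\le i,j<n}$ that exceed $N^{-1/2}\log^4N$.
3. Output the roots $z$ of $\det\big(\hat c(n+1+i+j)-z\,\hat c(n+i+j)\big)_{0\le i,j<\hat K}$.

**Theorem 6.** *There are integers $\nu_\zeta\ge1$, bounded by the largest Jordan block size at $\zeta$, for which the following holds with probability tending to one. For each $\zeta=e^{\tau\lambda}$ with $\operatorname{Re}\lambda>-\Lambda$, exactly $\nu_\zeta$ outputs, counted with multiplicity, satisfy*
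$$|z-\zeta|^{\nu_\zeta}\le N^{-\frac12\left(1-|\operatorname{Re}\lambda|/\Lambda\right)+o(1)}.$$
*There are no other outputs.*

For a semisimple eigenvalue, the exponent approaches the parametric value $1/2$ as $\Lambda$ increases.

**Credit for ideas.** That quadratic variation supplies an extra observation is known in filtering [14]. The transversality argument follows the pattern of [3,4]. The algebra generated by $L$ and $h$ is a relative of the estimation algebra [15,16], and the use of top-degree brackets recalls [17]. The absence of aliasing under reversibility is known for fully observed processes [18]. The estimator is a delayed matrix pencil method [19]; see [20] for a related analysis with infinitely many modes.

## 3. Proof of Theorem 1

### Genericity

**Lemma 7.** *If $x\in\Omega_h$, the derivative of $h\mapsto\Phi_h(x)$ maps the $2d$-jets of perturbations at $x$ onto $\mathbb R^{2d+1}$.*

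*Proof.* Let $G$ be the vector field $Gf=\Gamma(h,f)$. It is nonzero at $x$, since $Gh(x)>0$. Let $D_j\eta$ be the derivative of $h_j$ in the direction $\eta$. Then
$$D_0\eta=\eta,\qquad D_{j+1}\eta=GD_j\eta+\Gamma(\eta,h_j).$$
Thus $D_1=2G$, and by induction $D_j-2G^j$ has order less than $j$ for $j\ge1$.

Choose a function $\ell$ with $\ell(x)=0$ and $G\ell(x)=1$. The matrix $(D_j(\ell^i)(x))_{0\le i,j\le2d}$ is triangular. Its diagonal entries are $1$ for $j=0$ and $2\cdot j!$ for $j\ge1$. ∎

Let $\mathcal P$ be the space of polynomials of degree at most $4d+1$ on $\mathbb R^D$. It realizes arbitrary $2d$-jets at two distinct points $x,y$. To see this, take an affine $\ell$ with $\ell(x)=1$ and $\ell(y)=0$. The polynomials $\ell^{2d+1}p$ with $\deg p\le2d$ have zero jet at $y$ and arbitrary jet at $x$. Then exchange $x$ and $y$.

By Lemma 7, the map
$$(p,x,y)\mapsto\Phi_{h+p}(x)-\Phi_{h+p}(y)$$
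is a submersion on the open set where $x\ne y$ and $x,y\in\Omega_{h+p}$. Its zero set is therefore a manifold of dimension $\dim\mathcal P-1$, whose projection to $\mathcal P$ is null. So $\Phi_{h+p}$ is injective on $\Omega_{h+p}$ for almost every $p$.

If $V_j(x)\ne0$ for some $j\ge1$, the condition $x\notin\Omega_{h+p}$ confines $p$ to a hyperplane. Fubini's theorem gives $\mu(\Omega_{h+p})=1$ for almost every $p$. This proves the second assertion of (a), and hence density.

For compact $C\subset M^2$ disjoint from the diagonal, the set
$$\{h:\ \exists(x,y)\in C,\ h_1(x)\ge1/n,\ h_1(y)\ge1/n,\ \Phi_h(x)=\Phi_h(y)\}$$
is closed. Failure of injectivity is a countable union of such conditions. Also, $\{h:\mu(\Omega_h)>1-1/n\}$ is open, by inner regularity of $\mu$. Hence the faithful observables form a $G_\delta$.

### Reconstruction

By Itô's formula, along dyadic partitions $(s_i)$ of $[t-\delta,t]$,
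$$\sum_i(Y_{s_{i+1}}-Y_{s_i})\big(h_j(X_{s_{i+1}})-h_j(X_{s_i})\big)\longrightarrow\int_{t-\delta}^th_{j+1}(X_s)\,ds$$
in probability. Dividing by $\delta$ and letting $\delta\downarrow0$ gives $h_{j+1}(X_t)$. This procedure is the same for all systems, so induction on $j$ yields two facts:

1. For every $\delta>0$, $h_j(X_t)$ is measurable for the completion of $\sigma(Y_s:t-\delta\le s\le t)$.
2. The finite-dimensional distributions of $(h_j(X_t))_{j,t}$ depend only on the law of $Y$.

If $h$ is faithful, the Lusin–Souslin theorem gives a Borel map $R:\mathbb R^{2d+1}\to M$ with $R\circ\Phi_h=\mathrm{id}$ on $\Omega_h$. Then $X_t=R(\Phi_h(X_t))$ almost surely, and fact 1 proves (b).

Put $\pi=R\circ(h'_0,\dots,h'_{2d})$. By fact 2, the families $(\pi(X'_t),h'_j(X'_t))_{j,t}$ and $(X_t,h_j(X_t))_{j,t}$ have the same distributions. In particular, $h'_j=h_j\circ\pi$ almost everywhere for every $j$. Moreover $Jf=f\circ\pi$ defines an isometry $L^2(\mu)\to L^2(\mu')$ with
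$$J^*P'_tJ=P_t.\tag{3}$$

If $h'$ is faithful, define $\pi'=R'\circ(h_0,\dots,h_{2d'})$ in the same way. Then
$$\pi'\circ\pi=R'\circ(h'_0,\dots,h'_{2d'})=\mathrm{id}$$
almost everywhere, and likewise $\pi\circ\pi'=\mathrm{id}$. So $J$ is unitary, and (3) proves (c).

**Lemma 8.** *Let $S,S'$ be regular. Suppose $\pi$ is Borel, $\pi_*\mu'=\mu$, and $P'_tJ=JP_t$ for all $t$. Then $\pi$ agrees almost everywhere with a smooth map satisfying $L'(f\circ\pi)=(Lf)\circ\pi$.*

*Proof.* We use two standard facts on compact manifolds. For smooth $f$, the function $P_tf(x)$ is smooth on $[0,\infty)\times M$. Under Hörmander's condition, $P'_t$ has a smooth kernel for $t>0$.

Fix an embedding $\iota:M\to\mathbb R^D$. For small $t>0$, the map $e=P_t\iota$ is also an embedding. The smooth map $e'=P'_t(\iota\circ\pi)$ equals $e\circ\pi$ almost everywhere. Since $\mu'$ has full support and $e(M)$ is closed, $e'$ takes all its values in $e(M)$. So $e^{-1}\circ e'$ is a smooth version of $\pi$.

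For this version and smooth $f$, the identity $P'_s(f\circ\pi)=(P_sf)\circ\pi$ holds everywhere, by continuity. Differentiate at $s=0$. ∎

Apply the lemma to $\pi$ and $\pi'$. The identities $\pi'\circ\pi=\mathrm{id}$, $\pi\circ\pi'=\mathrm{id}$ and $h'=h\circ\pi$ extend by continuity. This proves (d). ∎

## 4. Proof of Theorem 2

### The filtration

Let $\mathcal D_j$ be the span of the operators $x^\alpha\partial^\beta$ with $|\alpha|+m|\beta|\le j$. Each term of a commutator loses at least one factor $x$ and one factor $\partial$. Hence
$$[\mathcal D_i,\mathcal D_j]\subset\mathcal D_{i+j-m-1}.$$
Since $h^i\in\mathcal D_1$ and $L\in\mathcal D_{2m}$, a commutator of weight $j$ lies in $\mathcal D_j$.

Because $m\ge2$, the space $\mathcal D_1$ consists of affine functions. So a formal commutator of weight one is an affine function *in every polynomial system of degree at most $m$*. This is the step that fails for linear equations.

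### Uniqueness

For polynomials $u$ on $\mathbb R^d$ and $u'$ on $\mathbb R^{d'}$, write $u\sim u'$ if
$$\mathbb E\big[Y^{i_1}_{t_1}\cdots Y^{i_n}_{t_n}u(X_t)\big]=\mathbb E\big[Y'^{\,i_1}_{t_1}\cdots Y'^{\,i_n}_{t_n}u'(X'_t)\big]$$
for all $n\ge0$, all indices, and all times $t_1,\dots,t_n\le t$. This relation is linear. By hypothesis $1\sim1$, and clearly $u\sim u'$ implies $h^iu\sim h'^{\,i}u'$.

It also implies $Lu\sim L'u'$. Indeed, let $F$ be the product of the observations above. All moments are finite, so the Itô integral in $u(X)$ is a square-integrable martingale. Therefore
$$\mathbb E[Fu(X_{t+s})]-\mathbb E[Fu(X_t)]=\int_0^s\mathbb E[F\,Lu(X_{t+r})]\,dr.$$
The integrand is continuous, by path continuity and uniform integrability. Differentiate at $s=0+$ in both systems.

Consequently, $\sim$ is preserved when the same noncommutative polynomial is applied in $(L,h)$ and in $(L',h')$.

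By (K), each coordinate $x_i$ is a constant plus a linear combination of commutators of weight one. In $S'$, the same expression is an affine function $\pi_i$. Put $\pi=(\pi_1,\dots,\pi_d)$. Then $u\sim u'$ implies $pu\sim(p\circ\pi)u'$ for every polynomial $p$. Taking $n=0$ gives
$$\int pu\,d\mu=\int(p\circ\pi)\,u'\,d\mu'\qquad\text{whenever }u\sim u'.\tag{4}$$

If $\pi$ were not onto, some nonzero affine $\ell$ would satisfy $\ell\circ\pi=0$. Then (4) would give $\int\ell^2d\mu=0$, which is impossible. Hence $d'\ge d$. If $S'$ also satisfies (K), symmetry gives $d'=d$.

Suppose $d'=d$, so that $\pi$ is bijective. By (4) with $u=u'=1$, the measures $\mu$ and $\pi_*\mu'$ have the same moments. Thus, for any $u\sim u'$, equation (4) becomes
$$\int p\,(u-u'\circ\pi^{-1})\,d\mu=0.$$
Choosing $p=u-u'\circ\pi^{-1}$ gives $u'=u\circ\pi$.

Apply this to $h^i\sim h'^{\,i}$ and to $Lp\sim L'(p\circ\pi)$. A differential operator is determined by its action on polynomials, so $\pi$ is a conjugacy. This proves (a).

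### Genericity

The linear part of each commutator of weight one is polynomial in the coefficients of $a,b,h$. So (K) is a Zariski-open condition, and it suffices to give one example in each class.

Condition (K) is invariant under affine changes of variables. By the filtration, it depends only on $a$, $B$ and $\nabla h$. We may therefore take $b=B$ and $h$ linear.

Let $\mathfrak g_j$ be the span of the commutators of weight $j$. If $\ell\in\mathfrak g_1$, then $[L,\ell]\in\mathfrak g_m$. Every $Z\in\mathfrak g_m$ has the form $v\cdot\nabla+\varphi$ with $v$ constant, and $\operatorname{ad}_Z$ lowers weight by one.

Put $\psi(s,x)=\int_0^s\varphi(x+rv)\,dr$. The automorphism $\exp(s\operatorname{ad}_Z)$ sends $x$ to $x+sv$ and $\nabla$ to $\nabla-\nabla\psi$. Thus
$$\sum_j\frac{s^j}{j!}\operatorname{ad}_Z^jL=\tfrac12(\nabla-\nabla\psi)\cdot a(\nabla-\nabla\psi)+B(x+sv)\cdot(\nabla-\nabla\psi).\tag{5}$$
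The coefficient of $s^j$ lies in $\mathfrak g_{2m-j}$.

Suppose $\varphi$ is homogeneous of degree $m$, and put
$$\eta=\nabla\varphi(v)/m,\qquad H=\nabla^2\varphi(v)/(m-1).$$
Then $\nabla\psi=s^m\eta+s^{m-1}Hx+O(|x|^2)$. The coefficient of $s^{2m-1}$ in (5) is therefore
$$w\cdot x\in\mathfrak g_1,\qquad w=H\big(a\eta-B(v)\big)-DB(v)^{T}\eta.\tag{6}$$

**General drifts.** Normalize $\Gamma(h,h)=1$ and take $x_1=h$. Choose the other coordinates $\Gamma$-orthogonal to $x_1$. Multiplying them by a small constant makes $a$ arbitrarily close to $e_1e_1^T$. By openness, it suffices to treat $a=e_1e_1^T$.

Take $B_i=x_{i-1}^m$, with indices modulo $d$. Apply (5) to $Z=[L,x_1]=\partial_1+x_d^m$, for which $\psi=sx_d^m$.

If $d\ge3$, the coefficient of $s^m$ is $\partial_2$. Since $\operatorname{ad}_{\partial_i}^mL=m!\,\partial_{i+1}$, every $\partial_i$ lies in $\mathfrak g_m$. The identity
$$\operatorname{ad}_{\partial_{i-1}}^{m-1}[L,x_i]=m!\,x_{i-1}$$
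then puts every coordinate in $\mathfrak g_1$.

If $d=2$, the coefficients of $s^m$ and $s^{m+1}$ are $\partial_2-m^2x_1x_2^{m-1}$ and $-mx_2^{m-1}$. Commuting the second with the first $m-2$ times gives a nonzero multiple of $x_2$ in $\mathfrak g_1$.

For the two remaining classes, $a=I$, and we rotate and normalize so that $h=x_1$. Suppose $x_1,\dots,x_i\in\mathfrak g_1$ with $i<d$. Apply (6) to $Z=[L,x_i]$, so that $v=e_i$ and $\varphi=B_i$. To continue the induction, it suffices that $w_{i+1}\ne0$ and $w_j=0$ for $j>i+1$.

**Gradient drifts.** Take $B=\nabla U$, where
$$U=\sum_jx_j^{m+1}+\sum_{j<d}x_j^mx_{j+1}.$$
Euler's identity gives $\eta=B(e_i)$, so $w=-\nabla^2U(e_i)\nabla U(e_i)$. Hence $w_j=0$ for $j>i+1$, and $w_{i+1}\le-m(m+1)$.

**Energy-conserving drifts.** Take
$$B=\sum_{j<d}\big(x_j^{m-1}+x_j^{m-2}x_{j+1}\big)(x_je_{j+1}-x_{j+1}e_j).$$
For $j>i+1$, the function $B_i$ does not involve $x_j$, and $\partial_jB(e_i)=0$. So $w_j=0$. Further,
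$$\eta_i=B_i(e_i)=0,\qquad \eta_{i+1}=-\tfrac1m,\qquad B_{i+1}(e_i)=1,\qquad \partial_{i+1}B(e_i)=e_{i+1}-e_i.$$
Row $i+1$ of $H$ is supported in columns $i$ and $i+1$, with $H_{i+1,i+1}=-2/(m-1)$. Therefore
$$w_{i+1}=\frac{2(m+1)}{m(m-1)}+\frac1m\ne0.$$
This proves (b). ∎

### Two examples

**The Lorenz system.** Here $m=2$, $a=I$ and $B=(0,-xz,xy)$. For $h=x+y$ and $Z=[L,h]$, formula (6) gives $2x+y/2\in\mathfrak g_1$. So $x,y\in\mathfrak g_1$. Also $[[L,x],[L,y]]=-z$, and this lies in $\mathfrak g_1$. Thus (K) holds.

**The slow–fast model of [1].** This is
$$\begin{aligned}dx&=(\lambda x-fy-\gamma xz)\,dt+\sigma\,dW^1,\\ dy&=(fx+\lambda y-\gamma yz)\,dt+\sigma\,dW^2,\\ dz&=-\epsilon^{-1}(z-x^2-y^2)\,dt+\sigma\epsilon^{-1/2}dW^3,\end{aligned}$$
with $h=(x,y)$ and $\gamma,\sigma,\epsilon>0$. The Lyapunov function $x^2+y^2+\gamma\epsilon(z-z_0)^2$, with $z_0>\lambda/\gamma$, shows that all moments are finite.

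Rescale the coordinates so that $a=I$. Then
$$B=\big(-gxz,\,-gyz,\,\kappa(x^2+y^2)\big),\qquad \kappa=\sigma/\sqrt\epsilon,\quad g=\gamma\kappa.$$
For $Z=[L,x]$, the coefficient of $s^2$ in (5) is
$$(\kappa+g/2)\,\partial_z-\tfrac12g^2z^2+\tfrac12(g^2+5\kappa g)x^2+\tfrac12\kappa g\,y^2\in\mathfrak g_2.$$
Applying (6) to this operator gives $w=\frac12g^4(\kappa+g/2)e_3\ne0$. So (K) holds for every $\epsilon$. The law of the two observed variables determines this model, up to affine conjugacy, among all three-dimensional polynomial systems of degree at most two.

## 5. Proof of Theorem 3

The map $b\mapsto c$ is a continuous linear surjection of Fréchet spaces, so it is open. Genericity therefore follows from Theorem 1(a).

Let $Y$ be the first coordinate. For continuous $u,u'$, write $u\approx u'$ if
$$\mathbb E[F(Y)u(X_t)]=\mathbb E[F(Y')u'(X'_t)]$$
for every $t$ and every integrable functional $F$ of the observed path up to time $t$. This linear relation contains $(1,1)$ and is closed under uniform limits. It is preserved by $(P_s,P'_s)$ and by multiplication by continuous functions of $\theta$. On smooth pairs it is consequently preserved by $(L,L')$.

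Increments of the real-valued lift of $\theta$ are functionals of the observed path. By the Markov property, $\approx$ is therefore preserved by $(T_n,T_n')$, where
$$T_nu(x)=\mathbb E_x\big[e^{n(\theta_{1/n}-\theta_0)-n/2}\,u(X_{1/n})\big].$$
Girsanov's theorem gives
$$T_nu(x)=\mathbb E_x\Big[\exp\Big(\int_0^1b_1(\tilde X_{r/n})\,dr\Big)u(\tilde X_{1/n})\Big],$$
where $\tilde X$ has drift $b+ne_1$. As $n\to\infty$, we have $\tilde X_{r/n}\to x+re_1$ in probability, uniformly in $x$ and $r\in[0,1]$. Since $x+e_1=x$ on the torus, $T_nu\to e^cu$ uniformly.

Thus multiplication by $(e^c,e^{c'})$ preserves $\approx$. Approximating the logarithm by polynomials, so does multiplication by $(c,c')$.

Put $c_0=c$ and $c_{j+1}=\Gamma(c,c_j)$. Since $[[L,f],g]=\Gamma(f,g)$, multiplication by each $(c_j,c'_j)$ preserves $\approx$ on smooth pairs. Let
$$\Psi=(\cos2\pi\theta,\ \sin2\pi\theta,\ c_0,\ c_1,\dots).$$
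For all polynomials $p,q$ in finitely many coordinates, we obtain
$$\int p(\Psi)\,P_t[q(\Psi)]\,d\mu=\int p(\Psi')\,P'_t[q(\Psi')]\,d\mu'.\tag{7}$$

Each coordinate of $\Psi$ and $\Psi'$ is bounded, so $\Psi_*\mu=\Psi'_*\mu'$. Both maps are injective on sets of full measure. Hence $\pi=\Psi^{-1}\circ\Psi'$ is an isomorphism of measure spaces preserving $\theta$.

Polynomials in $\Psi$ are dense in $L^2(\mu)$, so (7) gives (3) with $J$ unitary. By Lemma 8, applied to $\pi$ and its inverse, $\pi$ is a diffeomorphism intertwining the generators. Their second-order parts show that $\pi$ is an isometry. Their first-order parts then show that it carries $b'$ to $b$. ∎

## 6. Proofs of Theorem 4 and Corollary 5

**Theorem 4(a).** As a function of its gaps, a correlation equals
$$\int h^{i_0}P_{s_1}\big(h^{i_1}P_{s_2}(\cdots P_{s_n}h^{i_n})\big)\,d\mu.$$
Fix all gaps but one. The difference between the two systems then has the form
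$$F(s)=\langle u,P_sv\rangle-\langle u',P'_sv'\rangle.$$
We claim that if $F$ vanishes on $\Sigma$, it vanishes identically.

Write $L=\frac12\Delta_g+A$, with $g$ a Riemannian metric and $A$ a vector field. The measure $\mu$ has a smooth positive density, so we may use the norm of $L^2(\mathrm{vol}_g)$. For $|\vartheta|<\pi/2$,
$$\operatorname{Re}\big(e^{i\vartheta}\langle Lf,f\rangle\big)\le-\tfrac12\cos\vartheta\,\|\nabla f\|^2+\|A\|_\infty\|\nabla f\|\|f\|\le\frac{\|A\|_\infty^2}{2\cos\vartheta}\|f\|^2.$$
The generation theorem for sectorial forms [21, Ch. IX] shows that $P_s$ extends holomorphically to $\operatorname{Re}s>0$, with $\|P_s\|\le e^{\omega|s|}$ for $|\arg s|\le\pi/3$. We choose $\omega$ to work for both systems.

So $e^{-2\omega s}F(s)$ is bounded in that sector. In the variable $w=s^{3/2}$, it is a bounded holomorphic function on the right half-plane. Unless it vanishes identically, its zeros satisfy the Blaschke condition
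$$\sum\frac{\operatorname{Re}w}{1+|w|^2}<\infty.$$
But the numbers $i\tau_1+j\tau_2$ are distinct, and $\sum_{i+j\ge1}(i\tau_1+j\tau_2)^{-3/2}=\infty$. This proves the claim.

Apply the claim to one gap at a time. The correlations agree for all positive gaps, and by continuity for zero gaps too. All mixed moments therefore agree. Since the outputs are bounded, their laws agree.

**Theorem 4(b).** Replace the factors $h^{i_j}$ by arbitrary bounded Borel functions of $h$. By the spectral theorem,
$$F(s)=\int_{(0,1]}z^{s/\tau}\,\nu(dz)$$
for a finite signed measure $\nu$. If $F$ vanishes at $\tau,2\tau,\dots$, then $z\,\nu(dz)$ annihilates all polynomials, so $\nu=0$. Again extend one gap at a time. ∎

**Corollary 5(i).** The sampled state satisfies Doeblin's condition, so the sequence of gaps, states and errors is ergodic. Fix a finite pattern of gaps and a set of distinct positions in it. Average the product of the measurements at these positions over all occurrences of the pattern.

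By the ergodic theorem, the average converges almost surely to the corresponding correlation of $Y$, since the independent centred errors contribute zero. These countably many averages give all correlations with gaps in $\Sigma$. Apply Theorems 4(a) and 1(d).

**Corollary 5(ii).** Combine Theorems 4(b) and 2. An affine conjugacy preserving $a=I$ is an isometry.

**Corollary 5(iii).** Theorems 4(b) and 1(c) give a map $\pi$ satisfying (3). By self-adjointness,
$$\|P'_tJf\|^2=\langle f,P_{2t}f\rangle=\|P_tf\|^2=\|J^*P'_tJf\|^2.$$
So $P'_tJf$ lies in the range of $J$, and $P'_tJ=JP_t$.

By Lemma 8, $\pi$ is smooth and $|\nabla(f\circ\pi)|^2=|\nabla f|^2\circ\pi$. Thus $\pi$ is a local isometry of the closed manifold to itself. It is therefore a covering, and comparing volumes shows that it has degree one. ∎

## 7. Proof of Theorem 6

**Sampling error.** Put $c(l)=\int hP^lh\,d\mu$. Compactness and mixing imply that $P^l$ converges exponentially, in operator norm, to the projection onto constants.

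For $l\ge1$, the variables $\tilde Y_j\tilde Y_{j+l}$ have mean $c(l)$ and uniformly bounded variance. By the Markov property, their covariance at separation $i>l$ is $O(\rho^{i-l})$ for some $\rho<1$. Hence $\operatorname{Var}\hat c(l)=O(l/N)$ for $l\le N/2$. By Chebyshev's inequality, with probability $1-O(\log^{-2}N)$,
$$\max_{n\le l\le3n}|\hat c(l)-c(l)|\le\varepsilon:=N^{-1/2}\log^2N.$$
We work on this event.

**The rank.** Let $r=e^{-\tau\Lambda}$. The spectral decomposition of $P$ gives
$$c(l)=c_*(l)+O(r^l),\qquad c_*(l)=\sum_{|\zeta|>r}q_\zeta(l)\zeta^l.$$
The $q_\zeta$ are polynomials, and $q_\zeta(0)\ne0$ by (2). Since $r^n\le N^{-1/2}$, we have $\hat c(l)=c_*(l)+O(\varepsilon)$ for $n\le l\le3n$.

Put $\nu_\zeta=1+\deg q_\zeta$, which is at most the largest Jordan block size at $\zeta$. Put $K=\sum\nu_\zeta$. The minimal linear recurrence of $c_*$ has order $K$. Consequently
$$c_*(l)=\alpha^TT^l\beta,$$
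where $T$ has one Jordan block $T_\zeta$ of size $\nu_\zeta$ for each $\zeta$. By minimality, the matrix $O$ with rows $\alpha^TT^i$ and the matrix $C$ with columns $T^j\beta$, for $0\le i,j<K$, are invertible.

For $n\ge K$, the matrix $(c_*(n+i+j))_{0\le i,j<n}$ has rank $K$ and contains $OT^nC$ as a submatrix. Its $K$-th singular value is therefore at least a constant times
$$n^{-K}\min_{|\zeta|>r}|\zeta|^n.$$
For large $N$, this exceeds $N^{-1/2+\eta}$ for some fixed $\eta>0$. Replacing $c_*$ by $\hat c$ changes singular values by $O(n\varepsilon)=O(N^{-1/2}\log^3N)$. Hence $\hat K=K$ for large $N$.

**The roots.** The matrix in step 3 of the estimator equals $OT^n(T-z+E(z))C$, with $E(z)$ affine in $z$. The rows of $E(z)$ in block $\zeta$ are $O((1+|z|)\delta_\zeta)$, where
$$\delta_\zeta=n^K|\zeta|^{-n}\varepsilon=N^{-\frac12(1-|\operatorname{Re}\lambda|/\Lambda)+o(1)}\longrightarrow0.$$
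The coefficients of $\det(T-z+E(z))$ thus converge to those of $\det(T-z)$. There are exactly $K$ roots, and $\nu_\zeta$ of them tend to each $\zeta$.

For a root $z$ tending to $\zeta$, choose a unit vector $u$ in the kernel of $T-z+E(z)$. The other blocks of $T-z$ have uniformly bounded inverses, so the component $u_\zeta$ has norm tending to one. The rows in block $\zeta$ give
$$\|(T_\zeta-z)u_\zeta\|=O(\delta_\zeta).$$
For $z\ne\zeta$ we have $\|(T_\zeta-z)^{-1}\|=O(|z-\zeta|^{-\nu_\zeta})$. Hence $|z-\zeta|^{\nu_\zeta}=O(\delta_\zeta)$. ∎

## 8. What is not proved

Theorems 1–4 are uniqueness results, and they give no rate for estimating the coefficients. For non-reversible systems that are degenerate or non-compact, identification of the full equation uses the continuous-time law. We do not know whether a single periodic lag determines a *generic* non-reversible elliptic system. Theorem 6 shows that it determines all the resonances modulo $2\pi i/\tau$.
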